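# A SHORT PROOF OF THE ASYMPTOTIC PROPERTIES OF DATA-DRIVEN SOBOLEV TESTS OF UNIFORMITY

Claude

*Autonomous unpublished manuscript*

A short proof is given of Jupp's theorem that, under uniformity on a compact Riemannian manifold, the selection rule of the data-driven Sobolev test picks the smallest model with probability tending to one. A single telescoping inequality deals with all the competing models at once. The limiting null distribution, consistency against all alternatives and finiteness of the selected order are also proved.

**1. Introduction.** Giné's [6] Sobolev tests assess uniformity on a compact Riemannian manifold by means of sample averages of eigenfunctions of the Laplacian. The simplest of them use the first $k$ eigenspaces, and are analogues of Neyman's smooth tests on an interval. Ledwina [9] proposed that the order of a smooth test be selected by Schwarz's rule, and Bogdan, Bogdan and Futschik [1] carried this idea over to the circle. Jupp [8] treated arbitrary compact manifolds. His main theorem says that, under uniformity, the selected order $\hat k$ equals 1 with probability tending to one. This yields the chi-squared limit of the test statistic, and it is the starting point of Reverbel's [11] recent study of contiguous alternatives.

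The theorem is not immediate because $\hat k$ is selected from all the positive integers, whatever the sample size. The proof in [8], which appears to be the only one in the literature for general manifolds, has three parts:

(i) the variance of each score statistic is bounded using Hörmander's [7] remainder estimate for the spectral function;

(ii) the eigenvalues are arranged in geometrically growing blocks, and Chebyshev's inequality is applied block by block;

(iii) the event $\hat k=\infty$ is excluded by an off-diagonal estimate for the spectral function, which is proved in an appendix using finite propagation speed.

The proof given here needs no remainder estimate, no blocks and no separate treatment of $\hat k=\infty$. The diagonal terms of the score statistic are bounded deterministically. The off-diagonal terms form a sum of orthogonal random variables, and the inequality $u^2-v^2\le 2u(u-v)$ bounds all the averages of these variables in terms of one integrable random variable. One application of Markov's inequality then finishes the proof. The only geometry used is the order of magnitude of the heat kernel and of the eigenvalues.

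Theorems 3.1–3.3 and the finiteness of $\hat k$ are due to Jupp, as is the rate $(\log n)^{-2}$ in Theorem 3.1. The separation of diagonal from off-diagonal terms and the second moment of the latter also occur in [8]. That averages of orthogonal random variables can be controlled uniformly is classical, and is usually shown by subsequences or by the Rademacher–Menshov inequality; see Chapter IV of [3]. The telescoping used instead is a discrete form of the familiar bound $F(r)^2\le 2\int_0^r|FF'|$ for $F(0)=0$, of the kind used by Gallagher [5] for the large sieve. The passage from the heat kernel to spectral sums by a Tauberian theorem is standard in spectral geometry. The contribution of this paper is to combine these devices into a shorter argument.

Section 2 defines the tests and collects the geometrical facts. The asymptotic properties are proved in Section 3. Section 4 considers homogeneous sample spaces, where the proof of the main theorem needs no spectral asymptotics at all.

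## 2. Data-driven Sobolev tests of uniformity.

2.1. *Score statistics.* Throughout, $M$ is a compact connected Riemannian manifold of dimension $m\ge1$ without boundary, and $\mu$ is its normalized volume measure. Write $\lambda_1<\lambda_2<\cdots$ for the distinct positive eigenvalues of the Laplacian, $E_k$ for the eigenspace of $\lambda_k$, and $\nu_k$ for the dimension of $E_1\oplus\cdots\oplus E_k$. Take real eigenfunctions $f_1,f_2,\ldots$, orthonormal in $L^2(M,\mu)$, such that $f_1,\ldots,f_{\nu_k}$ span $E_1\oplus\cdots\oplus E_k$ for every $k$. Let $\omega_j$ be the eigenvalue of $f_j$. Since the $f_j$ are orthogonal to the constants,

$$\int_M f_j\,d\mu=0,\qquad \int_M f_jf_l\,d\mu=\delta_{jl}. \tag{2.1}$$

For independent, identically distributed observations $x_1,\ldots,x_n$ on $M$, the score statistic of order $k$ is

$$S_k=\sum_{j=1}^{\nu_k}Z_j^2,\qquad\text{where } Z_j=\frac1{\sqrt n}\sum_{i=1}^n f_j(x_i).$$

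This is the statistic (2.4) of [8], written in coordinates.

2.2. *The selection rule.* Put

$$B_S(k)=S_k-\nu_k\log n,\qquad k=1,2,\ldots.$$

Let $\hat k$ be the smallest $k$ at which $B_S$ attains its supremum, with $\hat k=\infty$ if the supremum is not attained. The data-driven test rejects uniformity when $S_{\hat k}$ is large. We set $S_\infty=\infty$; by Proposition 2.2 below, this is the limit of $S_k$.

2.3. *Geometrical facts.* For $t>0$ define

$$h_t(x,y)=\sum_{j=1}^\infty e^{-t\omega_j}f_j(x)f_j(y),$$

so that $1+h_t$ is the heat kernel with respect to $\mu$. Put $c=\operatorname{vol}(M)(4\pi)^{-m/2}$. The following textbook facts will be used; see [10] and Chapter VI of [2].

(a) *Leading term of the heat kernel.* The series for $h_t$ converges absolutely and uniformly for each $t>0$. The function $t^{m/2}h_t(x,y)$ is bounded for $x,y\in M$ and $0<t\le1/\lambda_1$. As $t\downarrow0$, it tends to $c$ if $x=y$, and to $0$ otherwise.

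(b) *Weyl's formula.* As $k\to\infty$, $\nu_k\sim c\lambda_k^{m/2}/\Gamma(m/2+1)$.

(c) *Completeness.* Linear combinations of $1,f_1,f_2,\ldots$ are uniformly dense in the continuous functions on $M$.

Geometry enters the main theorem only through the next bound.

PROPOSITION 2.1. *The constant*

$$A=\sup_{k\ge2}\ \sup_{x\in M}\ \frac1{\nu_k-\nu_1}\sum_{j=\nu_1+1}^{\nu_k}f_j(x)^2 \tag{2.2}$$

*is finite.*

PROOF. If $j\le\nu_k$ then $1\le e^{1-\omega_j/\lambda_k}$. Hence the sum in (2.2) is at most $e\,h_{1/\lambda_k}(x,x)$. By (a), this is at most a constant times $\lambda_k^{m/2}$. By (b), $\lambda_k^{m/2}/(\nu_k-\nu_1)$ is bounded for $k\ge2$. □

The following proposition is not needed in Section 3. It recovers Proposition 2.2 of [8], which says that $\hat k$ is finite for continuous data, without the appendix of that paper. It uses Karamata's theorem (Section XIII.5 of [4]) in this form: if $w_j\ge0$ and $t^{m/2}\sum_j w_je^{-t\omega_j}\to b\in(0,\infty)$ as $t\downarrow0$, then $\sum_{\omega_j\le\lambda}w_j\sim b\lambda^{m/2}/\Gamma(m/2+1)$ as $\lambda\to\infty$.

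PROPOSITION 2.2. *For any points $x_1,\ldots,x_n$ of $M$,*

$$\lim_{k\to\infty}\frac{S_k}{\nu_k}=\rho,\qquad\text{where }\rho=\frac1n\,\#\{(a,b):x_a=x_b\}.$$

*In particular, if $n\ge3$ and the sampled distribution has no atoms, then $P(\hat k=\infty)=0$.*

PROOF. By (a),

$$t^{m/2}\sum_{j=1}^\infty Z_j^2e^{-t\omega_j}=\frac1n\sum_{a=1}^n\sum_{b=1}^n t^{m/2}h_t(x_a,x_b)\to c\rho\qquad\text{as }t\downarrow0.$$

Karamata's theorem and (b) give $S_k\sim\rho\nu_k$. If there are no atoms then $\rho=1$ almost surely. For $n\ge3$ we have $\log n>1$, so $B_S(k)\to-\infty$ and the supremum is attained. □

REMARK. If the distribution has an atom of mass $p$, then $\liminf_n\rho/n\ge p^2$ almost surely, and so $\hat k=\infty$ for all large $n$. Thus a statement about consistency against all alternatives requires some definition of $S_\infty$, such as that in Section 2.2.

## 3. Asymptotic properties.

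THEOREM 3.1. *Under uniformity, $P(\hat k=1)\to1$ as $n\to\infty$. More precisely, if $\log n>A$ then*

$$P(\hat k>1)\le\frac{11}{(\log n-A)^2},$$

*where the event $\hat k>1$ includes $\hat k=\infty$.*

PROOF. Write $g_j=f_{\nu_1+j}$ and put

$$Y_j=\frac2n\sum_{1\le a<b\le n}g_j(x_a)g_j(x_b),\qquad U_r=Y_1+\cdots+Y_r,\qquad U_0=0.$$

For $k\ge2$ and $r=\nu_k-\nu_1$, expanding the squares and using (2.2) gives

$$S_k-S_1=\frac1n\sum_{i=1}^n\sum_{j=1}^r g_j(x_i)^2+U_r\le Ar+U_r. \tag{3.1}$$

In the expansion of $E[Y_jY_l]$, a term arising from two different pairs $(a,b)$ contains some observation exactly once, and so vanishes by (2.1). Each of the $\binom n2$ remaining terms equals $4\delta_{jl}/n^2$. Thus $E[Y_jY_l]=2(1-1/n)\delta_{jl}$, so that

$$E[Y_j^2]\le2,\qquad E[U_j^2]\le2j. \tag{3.2}$$

Now $U_j^2-U_{j-1}^2=2U_jY_j-Y_j^2\le2|U_jY_j|$. Summing over $j\le r$ shows that, for every $r\ge1$,

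$$\frac{U_r^2}{r^2}\le\frac2{r^2}\sum_{j=1}^r|U_jY_j|\le V,\qquad\text{where }V=2\sum_{j=1}^\infty\frac{|U_jY_j|}{j^2}. \tag{3.3}$$

By the Cauchy–Schwarz inequality and (3.2),

$$E[V]\le4\sum_{j=1}^\infty j^{-3/2}<11.$$

If $\hat k>1$, then $B_S(k)>B_S(1)$ for some finite $k\ge2$. With $r=\nu_k-\nu_1$, (3.1) and (3.3) give

$$\log n<\frac{S_k-S_1}{r}\le A+\sqrt V.$$

Hence $V>(\log n-A)^2$, and the result follows from Markov's inequality. □

The limiting null distribution is an immediate consequence.

THEOREM 3.2. *Under uniformity, $S_{\hat k}$ converges in distribution to $\chi^2_{\nu_1}$ as $n\to\infty$.*

PROOF. By (2.1) and the central limit theorem, $(Z_1,\ldots,Z_{\nu_1})$ is asymptotically standard normal, so $S_1$ has the stated limit. By Theorem 3.1, $P(S_{\hat k}=S_1)\to1$. □

Consistency can be read off from the definition of $\hat k$.

THEOREM 3.3. *Under any distribution other than $\mu$, $S_{\hat k}\to\infty$ almost surely as $n\to\infty$. Hence, at any fixed level in $(0,1)$, the data-driven test is consistent against all alternatives.*

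PROOF. By (c), there is a $j$ such that $\theta=E[f_j(x_1)]\ne0$. Fix $K$ with $\nu_K\ge j$. If $\hat k<\infty$ then

$$S_{\hat k}\ge B_S(\hat k)\ge B_S(K)\ge Z_j^2-\nu_K\log n,$$

and the inequality between the extreme terms is trivial if $\hat k=\infty$. By the strong law of large numbers, $Z_j^2/n\to\theta^2>0$ almost surely, and so $S_{\hat k}\to\infty$. By Theorem 3.2, the critical values remain bounded. □

REMARK. The same proofs give Theorems 3.1 and 3.2 when the penalty factor $\log n$ is replaced by any $c_n\to\infty$. They give Theorem 3.3 if also $c_n=o(n)$.

REMARK. Some input beyond (2.1), such as Proposition 2.1, is unavoidable. On an abstract probability space, take $\nu_k=k$ and let the $f_j$ be independent and symmetric, with $f_j^2=1/p_j$ with probability $p_j=1/\{(j+2)\log(j+2)\}$ and $f_j=0$ otherwise. Then (2.1) holds. Fix $n$. By the second Borel–Cantelli lemma, there are almost surely infinitely many $j$ for which exactly one of $f_j(x_1),\ldots,f_j(x_n)$ is nonzero. For these $j$, $S_j/j\ge(\log j)/n$, and so $\hat k=\infty$ almost surely.

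**4. Examples: homogeneous sample spaces.** Suppose that the isometries of $M$ act transitively, as they do for spheres, projective spaces and the rotation group $SO(3)$. The sum of the squares of an orthonormal basis of $E_k$ does not depend on the basis. It is therefore invariant under isometries, and so is constant. Integration shows that the constant is $\dim E_k$. Thus $A=1$, and Theorem 3.1 is obtained without using (a) or (b). Under uniformity,

$$P(\hat k>1)\le\frac{11}{(\log n-1)^2}\qquad\text{for }n\ge3,$$

for every such manifold, whatever its dimension. The bound is conservative: the simulations in Table 1 of [8] put this probability at about $0.004$ for the sphere $S^2$ with $n=30$.
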